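\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Short Proof of Hu's Compactification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu showed that blowing up the members of an arrangement of smooth
subvarieties in order of rank turns their union into a normal crossing
divisor. We give a short, self-contained proof, by induction on a formula
for the total transform of a single member. Applied to this formula,
Nakayama's lemma separates incomparable members. It is then unnecessary to
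show that the transforms again form an arrangement, or to analyze the
blowup of a flag.
\end{abstract}

\maketitle

\section{Introduction and the main theorems}

We work over an algebraically closed field of any characteristic. Varieties
are irreducible, subvarieties are closed, and points are closed points. We
write $\cI_V$ for the ideal sheaf of $V$.

A finite set $\cD$ of subvarieties is ordered by inclusion. The \emph{rank}
$\rk D$ of a member $D$ is the largest $r$ for which $\cD$ contains a chain
$A^0\subsetneq\dots\subsetneq A^r=D$. Two smooth subvarieties \emph{meet
cleanly} if their scheme-theoretic intersection is smooth. (Its tangent
spaces are then the intersections of their tangent spaces.)

\begin{thm}[{Hu \cite[Theorem 1.1]{Hu}}]\label{main}
Let $X$ be a smooth variety and $X^0$ a nonempty open subset whose
complement is the union of a finite set $\cD$ of smooth subvarieties.
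Suppose that any two members of $\cD$ meet cleanly, in a possibly empty
disjoint union of members. Let $k$ be the largest rank in $\cD$, and form
the tower
\[
\Bl_\cD X:=X_{k+1}\longrightarrow X_k\longrightarrow\dots
\longrightarrow X_0=X,
\]
where $X_{r+1}$ is the blowup of $X_r$ along the union of the proper
transforms of the members of rank $r$. At each stage these transforms are
smooth and pairwise disjoint, and
\begin{enumerate}
\item $\Bl_\cD X$ is smooth;
\item $\Bl_\cD X\setminus X^0=\bigcup_{D\in\cD}\widetilde D$ is a simple
normal crossing divisor, where $\widetilde D$ is the proper transform of
the exceptional divisor created for $D$, and is smooth and irreducible;
\item a set of divisors $\widetilde D$ has a common point if and only if
the corresponding members $D$ form a chain. In particular, two of the
divisors meet exactly when the two members are comparable.
\end{enumerate}
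\end{thm}

Such a set $\cD$ is called an \emph{arrangement}. Our $X_{r+1}$ is the
$\Bl_{\cD_{\le r}}X$ of \cite{Hu}. The tower is an isomorphism over $X^0$,
so it compactifies $X^0$ when $X$ is complete. The purpose of this paper is
to simplify the proof of the theorem.

\medskip\noindent
{\sl $\bullet$ Proper and total transforms.}
\smallskip

For $D\in\cD$ we define $D_r\subset X_r$ as follows.
\begin{itemize}
\item If $r\le\rk D$, then $D_r$ is the proper transform of $D$. This is
the closure in $X_r$ of the nonempty set
$D\setminus\bigcup_{\rk A<r}A$, over which nothing has been blown up.
\item If $r>\rk D$, then $D_r$ is the scheme-theoretic inverse image of
$D_{\rk D}$.
\end{itemize}
It is convenient to give $X$ itself the rank $k+1$; the notation $X_r$ is
consistent with this. Blowups are proper and birational, so the definition
gives at once:
\begin{equation}\label{easy}
\begin{gathered}
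\text{every map $D_{r+1}\to D_r$ is surjective;}\\
\text{if $A\subsetneq D$ and $r\le\rk A$, then $A_r\subsetneq D_r$.}
\end{gathered}
\end{equation}

\begin{defn}
A \emph{boundary} on a variety $W$ is a finite family of effective Cartier
divisors. A subvariety $V$ is \emph{transverse} if it is smooth and, at
each $y\in V$, local equations of the boundary divisors through $y$ have
linearly independent differentials on $T_yV$.
\end{defn}

Thus $W$ itself is transverse exactly when it is smooth and its boundary
divisors are smooth and cross normally. The statement that we prove by
induction is the following.

\begin{thm}\label{transforms}
Let $0\le r\le k+1$.
\begin{enumerate}
\item[(a)] The $A_r$ with $A\in\cD$ and $\rk A<r$ form a boundary on
$X_r$, and $D_r$ is transverse for every $D\in\cD\cup\{X\}$ of rank at
least $r$.
\item[(b)] For every $D\in\cD$,
\[
\cI_D\,\cO_{X_r}=\cI_{D_r}\prod_{A\subsetneq D,\ \rk A<r}\cI_{A_r}.
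\]
\end{enumerate}
\end{thm}

\medskip\noindent
{\sl $\bullet$ Earlier proofs.}
\smallskip

Theorem \ref{main} grew out of the work of Fulton--MacPherson \cite{FM},
De Concini--Procesi \cite{DP}, MacPherson--Procesi \cite{MP} and Ulyanov
\cite{Ul}. The proof in \cite{Hu} has two parts. The first shows that after
each blowup the proper transforms still meet cleanly and still form an
arrangement. The second obtains normal crossings by discarding the centers
outside a given chain and quoting the Flag Blowup Lemma of \cite{FM, Ul}.
Li \cite[Proposition 2.8 and Lemma 2.9]{Li} also carries the arrangement
through each blowup. He treats the more general building sets, and gives
proofs when the intersections of members are connected.

For real blowups of manifolds with corners, Ammann--Carvalho--Nistor
\cite[Theorem 2.8]{ACN} likewise show that cleanness is preserved. The
argument closest to ours in outline is Kottke's proof
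\cite[Theorem 3.2(i)]{Ko} that such iterated real blowups are well defined.
It computes in coordinates only for nested submanifolds, and separates
incomparable $P$ and $Q$ when $P\cap Q$ is blown up. That step tacitly uses
that the lifts of $P$ and $Q$ still meet cleanly, along the lift of
$P\cap Q$, after the earlier blowups.

Formula (b) is known as a \emph{consequence} of the construction; see
\cite[\S3]{Hu} and, for building sets, \cite{WY}. Our contribution is to
use it as the induction hypothesis. It allows the relation
$\cI_F+\cI_D=\cI_{F\cap D}$ on $X$ to be used directly at any stage. We
therefore never need to know that two transforms meet cleanly, and
disconnected intersections cost nothing extra. The only computation is for
one blowup and one subvariety containing its center, and it yields the
normal crossings as well.

\medskip
Both theorems are proved in \S\ref{proofs}, from Nakayama's lemma and the
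usual charts of a blowup. A corollary of formula (b) is recorded in
\S\ref{single}.

\medskip
{\sl Acknowledgements.} Lemma \ref{chart} is classical. Its ideal identity
appears in \cite[B.6.10]{Fu} and is used in \cite{Ul}. Keeping the centers
transverse to a boundary is standard in resolution of singularities, and is
done in \cite{ACN, Ko}. Lemma \ref{sep} adapts the familiar fact that
blowing up the scheme-theoretic intersection of two subschemes separates
them \cite[Exercise II.7.12]{Ha}. The notation $D_r$ follows Li's dominant
transform \cite{Li}.

\section{Proof of Theorems \ref{main} and \ref{transforms}}\label{proofs}

\begin{lem}\label{chart}
Let $W$ be a smooth variety with a boundary, and let
$Z\subsetneq V\subseteq W$ be transverse subvarieties. Let
$\pi\colon W'\to W$ be the blowup along $Z$. Give $W'$ the boundary
consisting of the exceptional divisor $E$ and the inverse images of the old
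boundary divisors. Then the proper transform $V'$ of $V$ is transverse, and
$\cI_V\,\cO_{W'}=\cI_{V'}\,\cI_E$.
\end{lem}

\begin{proof}
Nothing changes off $Z$, so we work near a point $z\in Z$. Since $Z$, $V$
and $W$ are smooth, there are functions $u_1,\dots,u_q$ with independent
differentials at $z$ such that
\[
\cI_V=(u_1,\dots,u_p),\qquad \cI_Z=(u_1,\dots,u_q),\qquad 0\le p<q.
\]
Since $Z$ is transverse, we can complete them to \'etale coordinates
$u_1,\dots,u_n$ near $z$ in which the boundary divisors are given by
$u_j=0$ for distinct indices $j>q$.

Blowing up commutes with \'etale base change. So $W'$ is covered by $q$
charts, the $i$-th of which has the \'etale coordinates
\[
v_j=u_j/u_i\quad(j\le q,\ j\ne i),\qquad v_j=u_j\quad(j=i\text{ or }j>q).
\]
On this chart $E$ is given by $v_i=0$, and the other boundary divisors by
$v_j=0$ for distinct $j>q$. Recall that $V'$ is the closure of
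$\pi^{-1}(V)\setminus E$. If $i\le p$, then $\cI_V\,\cO_{W'}=(v_i)$, and
$V'$ misses the chart. If $i>p$, then
$\cI_V\,\cO_{W'}=v_i\cdot(v_1,\dots,v_p)$, and $V'$ is given by
$v_1=\dots=v_p=0$. Both assertions hold in either case.
\end{proof}

\begin{lem}[Separation]\label{sep}
Suppose that Theorem \ref{transforms}{\rm(b)} holds for $r$. Let
$F,D\in\cD$ with $\rk F=r\le\rk D$. If $F_r$ meets $D_r$, then
$F\subseteq D$.
\end{lem}

\begin{proof}
Let $y\in F_r\cap D_r$ have image $x\in F\cap D$, and let $(R,\fm)$ be the
local ring of $X_r$ at $y$. By the hypothesis on $\cD$, there is a member
$A\subseteq F\cap D$ with $\cI_A=\cI_F+\cI_D$ near $x$.

Suppose that $A\ne F$. Then $\rk A<r$, so every factor in formula (b) for
$A$ also occurs in the formulas for $F$ and for $D$. These two formulas
have the further factors $\cI_{F_r}$ and $\cI_{D_r}$ respectively, whose
stalks at $y$ lie in $\fm$. Hence
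\[
\cI_AR=\cI_FR+\cI_DR\subseteq\fm\cdot\cI_AR.
\]
Nakayama's lemma gives $\cI_AR=0$. This is impossible, since $A\ne X$ and
$X_r\to X$ is birational. Therefore $F=A\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transforms}]
For $r=0$ the boundary is empty and there is nothing to prove. Assume the
theorem for some $r\le k$. The $F_r$ with $\rk F=r$ are transverse by (a)
and pairwise disjoint by Lemma \ref{sep}. So they are the components of the
center of $X_{r+1}\to X_r$, and the $F_{r+1}$ are its exceptional divisors.
Together with the inverse images of the old boundary divisors, they form
the required boundary on $X_{r+1}$.

Let $D\in\cD\cup\{X\}$ have rank greater than $r$. By \eqref{easy} and
Lemma \ref{sep}, a component $F_r$ of the center is properly contained in
$D_r$ if $F\subsetneq D$, and is disjoint from $D_r$ otherwise. We apply
Lemma \ref{chart} near each component of the first kind; elsewhere along
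$D_r$ the blowup is an isomorphism. It follows that $D_{r+1}$ is
transverse, which is (a) for $r+1$, and that
\begin{equation}\label{step}
\cI_{D_r}\,\cO_{X_{r+1}}
=\cI_{D_{r+1}}\prod_{F\subsetneq D,\ \rk F=r}\cI_{F_{r+1}}.
\end{equation}
If instead $\rk D\le r$, the product is empty and \eqref{step} holds by the
definition of $D_{r+1}$. Pulling (b) back to $X_{r+1}$ and substituting
\eqref{step} gives (b) for $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have just seen that the components of each center are smooth and
disjoint. Put $\widetilde D=D_{k+1}$. Part (a), for $r=k+1$ and $D=X$, says
that $X_{k+1}$ is smooth and that the $\widetilde D$ are smooth divisors
crossing normally. By (b), their union is the inverse image of
$X\setminus X^0$.

Let $D\in\cD$ have rank $s$. The exceptional divisor $D_{s+1}$ is a
projective bundle over $D_s$, so it is irreducible. For $r>s$, part (a)
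shows that the divisor $D_{r+1}$ shares no component with the exceptional
divisors of $X_{r+1}\to X_r$. It is therefore the proper transform of
$D_r$, and is again irreducible. This proves (1) and (2).

For (3), suppose that $\widetilde F$ meets $\widetilde D$, with
$r=\rk F\le\rk D$. Then their images $F_r$ and $D_r$ meet, so
$F\subseteq D$ by Lemma \ref{sep}. Thus divisors with a common point come
from a chain.

Conversely, let $C^1\subsetneq\dots\subsetneq C^m$ be a chain, with ranks
$r_1<\dots<r_m$. Choose $y_1\in C^1_{r_1}$. By \eqref{easy}, a point
$y_j\in C^j_{r_j}$ with $j<m$ lies in $C^{j+1}_{r_j}$ and lifts to a point
$y_{j+1}\in C^{j+1}_{r_{j+1}}$. Continuing in this way, we reach $y_m$. Any
point of $X_{k+1}$ over $y_m$ lies over every $y_j$. It then belongs to
every $\widetilde{C^j}$, because $\widetilde{C^j}$ is the full inverse
image of $C^j_{r_j}$.
\end{proof}

\section{$\Bl_\cD X$ as a single blowup}\label{single}

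This section is not needed above. Having proved formula (b), we recover the
following description by the argument of \cite[\S3]{Hu}; see also
\cite[Theorem 1.3(i)]{Li}.

\begin{cor}
$\Bl_\cD X$ is the blowup of $X$ along the ideal $\prod_{D\in\cD}\cI_D$.
\end{cor}

\begin{proof}
Blowing up a product $\cI\cJ$ amounts to blowing up $\cI$ and then the
inverse image ideal of $\cJ$ \cite[Lemma 3.2]{Li}. In particular, an
invertible factor does not affect a blowup. Put
$\cJ_r=\prod_{\rk F=r}\cI_F$. By (b), $\cJ_r\,\cO_{X_r}$ is an invertible
ideal times $\prod_{\rk F=r}\cI_{F_r}$. Since the $F_r$ are disjoint, the
last product is the ideal of the center of $X_{r+1}\to X_r$. By induction,
$X_{r+1}$ is the blowup of $X$ along $\cJ_0\cdots\cJ_r$.
\end{proof}

\end{document}
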